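\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hd}{{0:k}}
\newcommand{\tl}{{k:\infty}}
\newcommand{\mlo}{\underline{\mu}}
\newcommand{\mhi}{\overline{\mu}}
\newcommand{\Noncrit}{\textit{NoncritReg}}
\newcommand{\Cond}{\textit{CondNum}}

\title{A short proof of benign overfitting in ridge regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Overparameterized ridge regression can predict well with zero or even negative regularization. \citet{TB} explained this by bounding its bias and variance when the regularized Gram matrix of the low-variance coordinates is well conditioned. We give a short, self-contained proof of their theorem under exactly its original hypotheses. Its algebraic part consists of squaring the equation that defines the estimator. Its probabilistic part consists of Bernstein's inequality and one net argument. The proof also saves a factor of the condition number in their general bound. Finally, we use the same equation to show that the theorem is sharp whenever it applies: the matching lower bounds hold for every fixed signal, and the coordinates of the data need be neither independent nor exchangeable.
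\end{abstract}

\section{Introduction}

\subsection{Motivation and our contribution}

A linear predictor can fit noisy observations exactly and still have small excess risk. \citet{BLLT} found the covariance structure that allows this: a few directions of large variance, which we call the head, followed by a tail of high effective rank. \citet{TB} then bounded both the bias and the variance of ridge regression, allowing dependent coordinates and regularization of either sign. Their theorem is now a standard tool, so it is useful to have a proof that can be taught and adapted easily.

The original proof has two long parts. One estimates four errors separately, namely the bias and the variance in the head and in the tail. The other moves the boundary between head and tail to the right place, using a bound on the operator norm of the tail. We replace the first by one inequality (Lemma~\ref{lm:basic}) and the second by one line of matrix comparison (Equation~\eqref{eq:shift}). The complete proof of the main theorem, Theorem~\ref{th:upper}, consists of Lemmas~\ref{lm:conc}--\ref{lm:basic} and Theorem~\ref{th:general}. The remaining arguments concern lower bounds.

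Section~\ref{sec:setup} fixes the setting and Section~\ref{sec:story} explains the idea. Section~\ref{sec:main} states the results. We locate the spectrum of the tail Gram matrix in Section~\ref{sec:spectrum} and bound the risk in Section~\ref{sec:proof}. Section~\ref{sec:comparison} compares the argument with earlier ones, and Section~\ref{sec:conclusions} concludes.

\subsection{Related work}

The analyses closest to ours fall into two groups. The first treats the closed form of the estimator by linear algebra. Besides \citet{TB}, it includes the exposition of \citet{BMR} and the kernel regression bounds of \citet{McRae}, \citet{BS24} and \citet{CLKB}. The second studies the optimization problem solved by the head, with tools from convex geometry \citep{LS,GLS}. We return to both groups in Section~\ref{sec:comparison}.

Other work asks different questions. \citet{CM} determine the risk more precisely under stronger concentration assumptions. \citet{Kim} treat other spectral filters, and \citet{BS26} treat other norms through the dual problem.

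\section{Ridge regression setup}
\label{sec:setup}

\subsection{Covariate model}

Let $p>n$, and let $X\in\R^{n\times p}$ have i.i.d.\ centered rows with covariance $\Sigma=\operatorname{diag}(\lambda_1,\dots,\lambda_p)$, where $\lambda_1\ge\dots\ge\lambda_p>0$. The whitened matrix $Z=X\Sigma^{-1/2}$ has columns $z_i$ and rows $Z[j,*]$. The rows are sub-Gaussian: $\|Z[j,*]w\|_{\psi_2}\le\sigma_x\|w\|$ for all $w\in\R^p$, where $\|\xi\|_{\psi_q}=\inf\{s>0:\E\exp(|\xi/s|^q)\le2\}$.

\subsection{Learning procedure, bias and variance}

For $\lambda\in\R$ put $A=XX^\top+\lambda I_n$. When $A$ is invertible, the ridge estimator is $\hat\theta(y)=X^\top A^{-1}y$. Write $\|v\|_S^2=v^\top Sv$ and $M=\Sigma^{1/2}X^\top A^{-1}$, so that $\|\hat\theta(y)\|_\Sigma=\|My\|$. For a fixed signal $\theta^*\in\R^p$, the bias and variance are
\[
B=\|\hat\theta(X\theta^*)-\theta^*\|_\Sigma^2,\qquad
V=\tr(A^{-1}X\Sigma X^\top A^{-1})=\|M\|_F^2 .
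\]
If $y$ is $X\theta^*$ plus independent centered noise with covariance $v_\varepsilon^2I_n$, then the excess risk averaged over the noise is $B+v_\varepsilon^2V$.

\subsection{Additional notation}

A subscript $l\!:\!m$ selects coordinates or columns $l+1,\dots,m$, or the corresponding block of $\Sigma$; here $\infty$ stands for $p$. We omit the block inside norms, writing for instance $\|\theta_\hd\|_{\Sigma^{-1}}$. Terms indexed by $\hd$ vanish when $k=0$. Eigenvalues are ordered as $\mu_1\ge\dots\ge\mu_n$, and PD means positive definite. For $0\le k<p$ let
\[
A_k=X_\tl X_\tl^\top+\lambda I_n,\qquad
\Lambda_k=\lambda+\sum_{i>k}\lambda_i,\qquad
\rho_k=\frac{\Lambda_k}{n\lambda_{k+1}} .
\]
Each result below has a constant $c$, and enlarging $c$ only weakens the result. The sign $\lesssim$ hides a factor depending on the same parameters as that $c$. ``With high probability'' means with probability at least $1-ce^{-n/c}$ for such a constant.

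\section{The story of keeping the dual vector}
\label{sec:story}

Let $u=A^{-1}y$, so that $\hat\theta=\hat\theta(y)=X^\top u$. Since $A=X_\hd X_\hd^\top+A_k$, the equation $y=Au$ reads
\begin{equation}
\label{eq:split}
y=X_\hd\hat\theta_\hd+A_ku .
\end{equation}
The first summand is the part of the response that the head explains. The second is the part that the tail and the regularizer absorb.

Suppose $A_k$ is PD, and give $\R^n$ the inner product defined by $A_k^{-1}$. The inner product of the two summands is then $u^\top X_\hd\hat\theta_\hd=\|\hat\theta_\hd\|^2\ge0$. So they cannot cancel, and neither is longer than $y$. The length of the first controls $\hat\theta_\hd$. The length of the second controls $u$, and hence $\hat\theta_\tl=X_\tl^\top u$. Thus squaring \eqref{eq:split} handles head and tail together, for either sign of $\lambda$. To treat the bias, we subtract $X_\hd\theta^*_\hd$ from both sides before squaring.

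\section{Main results}
\label{sec:main}

We keep the two assumptions of \citet{TB} and their names.
\begin{description}
\item[\normalfont\Noncrit$(k,\gamma)$:] $\lambda>-\gamma\sum_{i>k}\lambda_i$.
\item[\normalfont\Cond$(k,\delta,L)$:] the event that $A_k$ is PD and $\mu_1(A_k)\le L\mu_n(A_k)$ has probability at least $1-\delta$.
\end{description}
For $\gamma\in[0,1)$ the first assumption implies
\begin{equation}
\label{eq:noncrit}
(1-\gamma)\max\Bigl(|\lambda|,\ \sum_{i>k}\lambda_i\Bigr)\le\Lambda_k .
\end{equation}
Given $b>0$, let $k^*=\min\{j:\rho_j>b\}$, with $\min\emptyset=\infty$. The rates are
\[
\overline B_k=\|\theta^*_\tl\|_\Sigma^2+\Bigl(\frac{\Lambda_k}{n}\Bigr)^2\|\theta^*_\hd\|_{\Sigma^{-1}}^2,
\qquad
\overline V_k=\frac kn+\frac{n\sum_{i>k}\lambda_i^2}{\Lambda_k^2}.
\]

\begin{theorem}[{\citealp[Theorem 1]{TB}}]
\label{th:upper}
For $b,L>0$ and $\gamma\in[0,1)$ there is $c=c(\sigma_x,b,\gamma,L)$ with the following property. Let $\bar k<n/c$ and $\delta<1-ce^{-n/c}$, assume \Noncrit$(\bar k,\gamma)$ and \Cond$(\bar k,\delta,L)$, and put $k=\min(\bar k,k^*)$. Then
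\[
\Pbb\bigl(B\le c\overline B_k\ \text{ and }\ V\le c\overline V_k\bigr)\ge1-\delta-ce^{-n/c}.
\]
In addition, $\rho_k\ge1/c$, and both \Noncrit$(k,\gamma)$ and \Cond$(k,\delta+ce^{-n/c},c)$ hold.
\end{theorem}

\begin{proof}
Lemma~\ref{lm:spectrum} gives the last sentence. On the event of that lemma, and by \eqref{eq:noncrit}, the quantities defined in \eqref{eq:ab} satisfy $\mlo\gtrsim\Lambda_k$, $\alpha\lesssim\Lambda_k/n$ and $\beta\lesssim\lambda_{k+1}\lesssim\Lambda_k/n$. Substitute these into Theorem~\ref{th:general}.
\end{proof}

The next theorem, proved in Section~\ref{sec:lower}, reverses both inequalities.

\begin{theorem}
\label{th:lower}
For $a,b,L>0$ and $\gamma\in[0,1)$ there is $c=c(\sigma_x,a,b,\gamma,L)$ with the following property. Let $k\le k^*$ and $k<n/c$, and assume \Noncrit$(k,\gamma)$.
\begin{enumerate}
\item If $\rho_k>a$, then with probability at least $1-ce^{-n/c}$ we have $V\ge\overline V_k/c$ whenever $A$ is invertible.
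\item If \Cond$(k,\delta,L)$ holds, then for each fixed $\theta^*$ we have $B\ge\overline B_k/c$ with probability at least $1-\delta-ce^{-n/c}$.
\end{enumerate}
\end{theorem}

Both parts apply to the index $k$ of Theorem~\ref{th:upper}. The hypotheses of that theorem therefore determine $B$ and $V$ up to constant factors. The lower bounds of \citet[Theorem 2]{TB} assume independent coordinates for $V$, and exchangeable coordinates and a signal with random signs for $B$. Appendix~\ref{app:signs} recovers them.

\section{Control of the spectrum of $A_k$}
\label{sec:spectrum}

The upper bound needs only the following standard facts, proved in Appendix~\ref{app:conc}.

\begin{lemma}[Concentration]
\label{lm:conc}
There is $c=c(\sigma_x)$ such that the following hold.
\begin{enumerate}
\item[(a)] Fix a matrix $D$ with $p$ rows, a set $J\subseteq\{1,\dots,n\}$ and $\eta\in(0,1]$. With probability at least $1-2e^{-\eta^2|J|/c}$,
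\[
(1-\eta)|J|\,\|D\|_F^2\le\|Z[J,*]D\|_F^2\le(1+\eta)|J|\,\|D\|_F^2 .
\]
\item[(b)] If $k<n/c$, then $\frac n2I\preceq Z_{0:k+1}^\top Z_{0:k+1}\preceq2nI$ with probability at least $1-ce^{-n/c}$.
\end{enumerate}
\end{lemma}

The bounds in (b) pass to any subset of the first $k+1$ columns. This is all we need to move from $\bar k$ to $k$, because $A_k-A_{\bar k}$ involves only columns of index at most $\bar k$.

\begin{lemma}[The eigenvalues of $A_k$ are of order $\Lambda_k$]
\label{lm:spectrum}
Under the hypotheses of Theorem~\ref{th:upper}, with $c$ large enough, \Noncrit$(k,\gamma)$ holds and $n\lambda_{k+1}\lesssim\Lambda_k$. With probability at least $1-\delta-ce^{-n/c}$,
\[
\Lambda_k\lesssim\mu_n(A_k)\le\mu_1(A_k)\lesssim\Lambda_k
\qquad\text{and}\qquad\|X_\tl\|^2\lesssim\Lambda_k .
\]
\end{lemma}

\begin{proof}
\Noncrit$(k,\gamma)$ holds because $k\le\bar k$. The mean eigenvalue of $A_{\bar k}$ is $\lambda+\|X_{\bar k:\infty}\|_F^2/n$. By \eqref{eq:noncrit} and Lemma~\ref{lm:conc}(a) with $\eta=(1-\gamma)/2$, it lies in $[\Lambda_{\bar k}/2,2\Lambda_{\bar k}]$ with high probability. If the event in \Cond{} also occurs, then
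\begin{equation}
\label{eq:trace}
\frac{\Lambda_{\bar k}}{2L}I_n\preceq A_{\bar k}\preceq2L\Lambda_{\bar k}I_n .
\end{equation}
Work on the intersection of \eqref{eq:trace} with the event of Lemma~\ref{lm:conc}(b) for $\bar k$. If $k<\bar k$, then $k=k^*$, so $n\lambda_{k+1}<\Lambda_k/b$. For $c\ge2/b$ this gives
\begin{equation}
\label{eq:shift}
0\le\Lambda_k-\Lambda_{\bar k}\le\bar k\lambda_{k+1}\le\frac{\Lambda_k}2,
\qquad
0\preceq A_k-A_{\bar k}\preceq\lambda_{k+1}Z_{k:\bar k}Z_{k:\bar k}^\top\preceq\frac{2\Lambda_k}bI_n .
\end{equation}
So, whether or not $k=\bar k$, the spectrum of $A_k$ lies in $[\Lambda_k/(4L),\,(2L+2/b)\Lambda_k]$. Finally, by \eqref{eq:noncrit},
\[
n\lambda_{k+1}/2\le\lambda_{k+1}\|z_{k+1}\|^2\le\|X_\tl\|^2=\mu_1(A_k)-\lambda\lesssim\Lambda_k .
\]
The two ends of this chain are not random and our event has positive probability, so $n\lambda_{k+1}\lesssim\Lambda_k$ holds outright.
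\end{proof}

\section{The proof and the role of sub-Gaussianity}
\label{sec:proof}

\subsection{Upper bound}

When $A_k$ is PD, so is $A\succeq A_k$, and we define
\begin{equation}
\label{eq:ab}
\mlo=\mu_n(A_k),\quad\mhi=\mu_1(A_k),\quad
\alpha=\frac{2\mhi}n,\quad
\beta=\lambda_{k+1}\Bigl(1+\frac{\max(0,-\lambda)}{\mlo}\Bigr).
\end{equation}

\begin{lemma}[Basic inequality]
\label{lm:basic}
Suppose $A_k$ is PD and $Z_\hd^\top Z_\hd\succeq\frac n2I$. For all $y\in\R^n$ and $t\in\R^k$, the estimator $\hat\theta=\hat\theta(y)$ satisfies
\[
\frac{\|\hat\theta_\hd-t\|_\Sigma^2}{2\alpha}+\frac{\|\hat\theta_\tl\|_\Sigma^2}{\beta}
\le\frac{\|y-X_\hd t\|^2}{\mlo}+2\alpha\|t\|_{\Sigma^{-1}}^2 .
\]
\end{lemma}

\begin{proof}
Let $u=A^{-1}y$ and $d=\hat\theta_\hd-t$. By \eqref{eq:split}, $y-X_\hd t=X_\hd d+A_ku$. Squaring, and using $X_\hd^\top u=d+t$ in the cross term, we get
\[
\|y-X_\hd t\|_{A_k^{-1}}^2=\|X_\hd d\|_{A_k^{-1}}^2+\|u\|_{A_k}^2+2d^\top(d+t).
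\]
The left side is at most $\|y-X_\hd t\|^2/\mlo$. The three terms on the right satisfy
\begin{align*}
\|X_\hd d\|_{A_k^{-1}}^2&\ge\|X_\hd d\|^2/\mhi\ge\|d\|_\Sigma^2/\alpha,\\
\beta\|u\|_{A_k}^2&\ge\lambda_{k+1}\bigl(\|u\|_{A_k}^2-\lambda\|u\|^2\bigr)=\lambda_{k+1}\|X_\tl^\top u\|^2\ge\|\hat\theta_\tl\|_\Sigma^2,\\
2d^\top(d+t)&\ge2d^\top t\ge-\|d\|_\Sigma^2/(2\alpha)-2\alpha\|t\|_{\Sigma^{-1}}^2 .\qedhere
\end{align*}
\end{proof}

Two choices of $t$ now give the bias and the variance. Neither assumption of Section~\ref{sec:main} is needed for this.

\begin{theorem}
\label{th:general}
There is $c=c(\sigma_x)$ such that for $k<n/c$, with probability at least $1-ce^{-n/c}$, the following hold whenever $A_k$ is PD:
\begin{gather*}
B\le2\|\theta^*_\tl\|_\Sigma^2+4(\alpha+\beta)\Bigl(\frac n{\mlo}\|\theta^*_\tl\|_\Sigma^2+\alpha\|\theta^*_\hd\|_{\Sigma^{-1}}^2\Bigr),\\
V\le\frac{2\alpha k}{\mlo}+\frac{2n\sum_{i>k}\lambda_i^2}{\mlo^2},
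\qquad\|M\|^2\le\frac{2\alpha+\beta}{\mlo}.
\end{gather*}
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:conc}, with high probability
\[
Z_\hd^\top Z_\hd\succeq\tfrac n2I,\qquad
\|X_\tl\theta^*_\tl\|^2\le2n\|\theta^*_\tl\|_\Sigma^2,\qquad
\|X_\tl\Sigma_\tl^{1/2}\|_F^2\le2n\sum_{i>k}\lambda_i^2 .
\]
Apply Lemma~\ref{lm:basic} with $y=X\theta^*$ and $t=\theta^*_\hd$, and call its right side $Q$. Then
\[
B\le\|\hat\theta_\hd-\theta^*_\hd\|_\Sigma^2+2\|\hat\theta_\tl\|_\Sigma^2+2\|\theta^*_\tl\|_\Sigma^2
\le2(\alpha+\beta)Q+2\|\theta^*_\tl\|_\Sigma^2 .
\]
Since $y-X_\hd t=X_\tl\theta^*_\tl$, this gives the first bound.

With $t=0$, the lemma says that the first $k$ rows of $M$ form a matrix of squared operator norm at most $2\alpha/\mlo$, and the other rows one of squared operator norm at most $\beta/\mlo$. This bounds $\|M\|^2$, and shows that the first $k$ rows contribute at most $2\alpha k/\mlo$ to $V=\|M\|_F^2$. The other rows contribute $\|\Sigma_\tl^{1/2}X_\tl^\top A^{-1}\|_F^2\le\|X_\tl\Sigma_\tl^{1/2}\|_F^2/\mlo^2$.
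\end{proof}

This completes the proof of Theorem~\ref{th:upper}. It also proves the general bound of \citet[Theorem 5]{TB}, on which their study of negative regularization rests. With $\kappa=\mhi/\mlo$, that bound reads
\[
B\lesssim\Bigl(1+\kappa^2+\frac{n\beta}{\mlo}\Bigr)\|\theta^*_\tl\|_\Sigma^2+(\alpha^2+\kappa\alpha\beta)\|\theta^*_\hd\|_{\Sigma^{-1}}^2,
\qquad
V\lesssim\kappa^2\frac kn+\frac{n\sum_{i>k}\lambda_i^2}{\mlo^2}.
\]
Since $n\alpha/\mlo=2\kappa$, Theorem~\ref{th:general} has one power of $\kappa$ fewer in each of the three places where $\kappa$ appears.

\subsection{Lower bounds}
\label{sec:lower}

Both parts of Theorem~\ref{th:lower} use the event of Lemma~\ref{lm:conc}(b) together with
\begin{equation}
\label{eq:facts}
n\lambda_{k+1}\lesssim\Lambda_k,\qquad
\|X_\tl\|^2\lesssim\Lambda_k,\qquad
\Lambda_k\le bn\lambda_k\ \text{ if }k\ge1 .
\end{equation}
The third inequality holds because $\Lambda_k\le\Lambda_{k-1}$ and $\rho_{k-1}\le b$. In part 1, the first two follow, with high probability, from $\rho_k>a$, \eqref{eq:noncrit} and Lemma~\ref{lm:tail} in Appendix~\ref{app:conc}. In part 2 we may assume $\delta<1-ce^{-n/c}$, and they hold on the event of Lemma~\ref{lm:spectrum} with $\bar k=k$.

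\begin{proof}[Proof of Theorem~\ref{th:lower}, part 1]
We multiply the identity $MA=\Sigma Z^\top$ by two test matrices. Note that $\|A_k\|\le|\lambda|+\|X_\tl\|^2\lesssim\Lambda_k$.

For $k\ge1$ let $W=Z_\hd(Z_\hd^\top Z_\hd)^{-1}\Sigma_\hd^{-1}$. The first $k$ rows of $MAW$ form $I_k$. Also $AW=Z_\hd+A_kW$ and $\|W\|\le\sqrt{2/n}/\lambda_k\lesssim\sqrt n/\Lambda_k$. Hence $k\le V\|AW\|^2\lesssim nV$.

Next let $P$ be the orthogonal projector onto the kernel of $Z_\hd^\top$. Then $AP=A_kP$, and $I_n-P$ has rank $k$. By Lemma~\ref{lm:conc}(a), with high probability
\[
\|A_k\|^2V\ge\|MAP\|_F^2\ge\|\Sigma_\tl^{1/2}X_\tl^\top P\|_F^2
\ge\frac n2\sum_{i>k}\lambda_i^2-k\lambda_{k+1}\|X_\tl\|^2 .
\]
By \eqref{eq:facts}, $n\sum_{i>k}\lambda_i^2/\Lambda_k^2\lesssim V+k/n\lesssim V$.
\end{proof}

For the bias, we show by cross-validation that a small error forces a small dual vector.

\begin{proof}[Proof of Theorem~\ref{th:lower}, part 2]
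On the events of Lemma~\ref{lm:spectrum} and Theorem~\ref{th:general} we have $\mu_n(A)\gtrsim\Lambda_k$ and $\|M\|^2\le c_1/n$ for a constant $c_1$. Let $y=X\theta^*$, $u=A^{-1}y$ and $K=\lceil16c_1\rceil$. For large $c$ the claim is void unless $n\ge K$. So we can fix a partition of $\{1,\dots,n\}$ into $K$ blocks of sizes between $n/(2K)$ and $2n/K$.

For a block $J$, let $u^J$ be the vector supported outside $J$ for which $r=y-Au^J$ is supported on $J$. It exists and is unique when $A$ is PD. Then $\theta^J=X^\top u^J$ is the ridge estimator trained on the rows outside $J$, and $r[J]=X[J,*](\theta^*-\theta^J)$. Setting $\theta^J=0$ when this estimator is undefined makes $\theta^J$ independent of $X[J,*]$. Moreover $u-u^J=A^{-1}r$, so $\|\hat\theta(y)-\theta^J\|_\Sigma=\|Mr\|$.

Apply Lemma~\ref{lm:conc}(a) conditionally on the rows outside $J$. With high probability, every block satisfies
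\[
\|r\|\le\sqrt{2|J|}\,\|\theta^*-\theta^J\|_\Sigma
\le\sqrt{2|J|}\bigl(\sqrt B+\|M\|\|r\|\bigr)
\le\sqrt{2|J|B}+\|r\|/2 .
\]
Thus $\|r\|^2\le8|J|B$. As $u^J$ vanishes on $J$, we get $\|u[J]\|^2\le\|A^{-1}r\|^2\lesssim|J|B/\Lambda_k^2$. Summing over the blocks gives $\|u\|\lesssim\sqrt{nB}/\Lambda_k$. Since $\|\theta^*-X^\top u\|_\Sigma=\sqrt B$, the triangle inequality and \eqref{eq:facts} yield
\begin{align*}
\|\theta^*_\tl\|_\Sigma&\le\sqrt B+\sqrt{\lambda_{k+1}}\,\|X_\tl\|\|u\|\lesssim\sqrt B,\\
\|\theta^*_\hd\|_{\Sigma^{-1}}&\le\sqrt B/\lambda_k+\|Z_\hd\|\|u\|\lesssim n\sqrt B/\Lambda_k\qquad(k\ge1).\qedhere
\end{align*}
\end{proof}

\subsection{The role of sub-Gaussianity}

In Theorem~\ref{th:upper}, sub-Gaussianity serves only to make four events likely. One is the event of Lemma~\ref{lm:conc}(b) for $\bar k$. The other three compare the i.i.d.\ sums $\|X_{\bar k:\infty}\|_F^2$, $\|X_\tl\theta^*_\tl\|^2$ and $\|X_\tl\Sigma_\tl^{1/2}\|_F^2$ with their means. For any other distribution the theorem holds with $ce^{-n/c}$ replaced by the probability that one of these events fails. \citet[Section 6.4]{TB} identify the passage from $\bar k$ to $k^*$ as the step that would need further work for heavy tails. By \eqref{eq:shift}, it needs only the first of the four events.

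\section{Comparison to other works}
\label{sec:comparison}

Several ingredients are borrowed. The split at $k^*$ is due to \citet{BLLT}. The trace argument for \eqref{eq:trace} and the use of the column $z_{k+1}$ to bound $\rho_k$ come from \citet[Appendix D]{TB}. Their bound on the bias in the head already discards $\|d\|^2$ and pairs the norms $\|\cdot\|_\Sigma$ and $\|\cdot\|_{\Sigma^{-1}}$. The relation $u-u^J=A^{-1}r$ is a block form of the classical leave-one-out identity \citep{CW}.

Our proof departs from theirs at \eqref{eq:split}. Multiplying that equation by $X_\hd^\top A_k^{-1}$ eliminates $u$ and gives the identity of their Appendix~F, which describes only the head. The tail then needs a separate treatment, including a three-term expansion and the Sherman--Morrison--Woodbury formula. Squaring \eqref{eq:split} keeps the term $\|u\|_{A_k}^2$, which bounds the tail at no extra cost. In this way Lemma~\ref{lm:basic} and the proof of Theorem~\ref{th:general} replace their Appendices~F, G and H. Similarly, they bound $\mu_1(A_{k^*})$ from scratch, by a dyadic decomposition of the spectrum, decoupling, and a union bound over a net and all subsets of the sample. Equation~\eqref{eq:shift} replaces all of these steps.

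Among later treatments, \citet{BMR} explain the interpolating case by viewing the head as a ridge estimator regularized by the tail, and bound the variance and the bias in turn. \citet{McRae} give an elementary perturbation argument. It assumes that the signal lies in the head, and it measures the bias through $\|\theta^*\|$, so it does not yield $\overline B_k$. \citet{BS24} weaken the distributional assumptions for $\lambda\ge0$; their bias and variance bounds are cubic and quadratic in a version of the condition number. \citet{CLKB} take the algebraic inequalities of \citet{TB} as their starting point.

\citet{LS} and \citet{GLS} work with $\lambda=0$ and $\lambda\ge0$ respectively, using the Dvoretzky--Milman theorem and restricted isomorphy. They cover heads of dimension larger than $n$, which Theorem~\ref{th:upper} does not. They also prove lower bounds on the risk of a fixed signal for Gaussian data. For a fixed-signal bound in expectation under additional assumptions on the coordinates, see \citet[Proposition 2.1]{Wu} and the references there. We do not know of an earlier lower bound that holds under the hypotheses of Theorem~\ref{th:upper} alone.

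\section{Conclusions}
\label{sec:conclusions}

The bounds of \citet{TB} follow from one observation: the part of the response explained by the head and the part absorbed by the tail cannot cancel. Keeping the dual vector in the computation turns this observation into a short proof, and also shows that the bounds are attained for every signal. Theorem~\ref{th:general} remains valid as $\lambda$ approaches $-\sum_{i>k}\lambda_i$, provided $A_k$ stays PD. Our lower bounds do not cover that regime.

\appendix

\section{Concentration inequalities}
\label{app:conc}

We use three textbook facts \citep[Chapters 2 and 4]{Ver}, in which $C$ is an absolute constant.
\begin{enumerate}
\item[(i)] Bernstein's inequality: if $\xi_1,\dots,\xi_m$ are i.i.d.\ and $\|\xi_1\|_{\psi_1}\le\nu$, then for $s>0$
\[
\Pbb\Bigl(\Bigl|\sum_j(\xi_j-\E\xi_j)\Bigr|>ms\Bigr)\le2\exp\bigl(-m\min(s^2/\nu^2,s/\nu)/C\bigr).
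\]
\item[(ii)] There is a set $\mathcal N_m$ of at most $9^m$ unit vectors in $\R^m$ such that $\|S\|\le2\max_{v\in\mathcal N_m}|v^\top Sv|$ for every symmetric $m\times m$ matrix $S$.
\item[(iii)] If $\E\xi=0$, then $\E e^{\xi}\le\exp(C\|\xi\|_{\psi_2}^2)$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lm:conc}]
(a) The variables $\|Z[j,*]D\|^2$ are i.i.d.\ with mean $\|D\|_F^2$. Since $\|\xi^2\|_{\psi_1}=\|\xi\|_{\psi_2}^2$, the triangle inequality over the columns of $D$ bounds their $\psi_1$ norm by $\sigma_x^2\|D\|_F^2$. Apply (i).

(b) Apply (a) with $\eta=1/4$ to each $v\in\mathcal N_{k+1}$, padded with zeros. By (ii), $\|Z_{0:k+1}^\top Z_{0:k+1}-nI\|\le n/2$ except with probability $2\cdot9^{k+1}e^{-n/(16c_0)}$, where $c_0$ is the constant in (a). For $k<n/c$ and large $c$, this is at most $ce^{-n/c}$.
\end{proof}

The next lemma is used only to free part 1 of Theorem~\ref{th:lower} from \Cond. Its proof uses Gaussian linearization, as in \citet{HKZ}.

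\begin{lemma}[Norm of the tail]
\label{lm:tail}
There is $c=c(\sigma_x)$ such that $\|X_\tl\|^2\le c\bigl(\sum_{i>k}\lambda_i+n\lambda_{k+1}\bigr)$ with probability at least $1-e^{-n}$.
\end{lemma}

\begin{proof}
Fix a unit vector $v\in\R^n$. Let $s=1/(8C\sigma_x^2\lambda_{k+1})$, and let $g=(g_i)_{i>k}$ be standard Gaussian and independent of $X$. By (iii) and the independence of the rows,
\[
\E e^{s\|X_\tl^\top v\|^2}
=\E e^{\sqrt{2s}\,v^\top X_\tl g}
\le\E e^{2sC\sigma_x^2\|g\|_\Sigma^2}
=\prod_{i>k}\Bigl(1-\frac{\lambda_i}{2\lambda_{k+1}}\Bigr)^{-1/2}
\le\exp\Bigl(\frac{\sum_{i>k}\lambda_i}{2\lambda_{k+1}}\Bigr).
\]
By Markov's inequality, $s\|X_\tl^\top v\|^2\le\sum_{i>k}\lambda_i/(2\lambda_{k+1})+4n$ except with probability $e^{-4n}$. Take a union bound over $\mathcal N_n$ and apply (ii) to $X_\tl X_\tl^\top$.
\end{proof}

\section{Lower bounds in their original form}
\label{app:signs}

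Theorem 2 of \citet{TB} is printed without the restriction $k<n/c$. Its variance part is derived from their Lemma~7, which does assume $k<n/c$. With that hypothesis it is contained in part 1 of Theorem~\ref{th:lower}.

Its bias part assumes $1\le k\le k^*$, $\rho_k>a$, \Noncrit$(k,\gamma)$, \Cond$(k,\delta,L)$, and that the coordinates of a row of $Z$ are exchangeable. The coordinates of $\theta^*$ have fixed magnitudes and independent uniform signs, so $\overline B_k$ is not random. The conclusion is that $\E_{\theta^*}B\gtrsim\overline B_k$ with probability at least $1-2\delta-ce^{-n/c}$.

For $k<n/c$ this follows from Theorem~\ref{th:lower} without exchangeability. Indeed, by Markov's inequality, the probability that the bound in part 2 fails for more than half of the sign patterns is at most $2\delta+2ce^{-n/c}$.

For larger $k$, where Theorem~\ref{th:upper} does not apply, we have no simplification and give their argument for completeness. The derivation of \eqref{eq:trace} used no bound on the index, so $\mu_n(A_k)\ge\Lambda_k/(2L)$ with probability at least $1-\delta-ce^{-n/c}$. The same holds for each $A_{-i}=A-\lambda_iz_iz_i^\top$. If $i\le k$, this is because $A_{-i}\succeq A_k$. If $i>k$, it is because $A_{-i}\succeq A_k-\lambda_iz_iz_i^\top+\lambda_iz_1z_1^\top$, which has the law of $A_k$. Also $\|z_i\|^2\le2n$ with high probability. On these events the Sherman--Morrison formula shows that $R=I_p-X^\top A^{-1}X$ satisfies
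\[
R[i,i]=\frac1{1+\lambda_iz_i^\top A_{-i}^{-1}z_i}\ge\frac1{1+4Ln\lambda_i/\Lambda_k}
\gtrsim\begin{cases}\Lambda_k/(n\lambda_i),&i\le k,\\1,&i>k,\end{cases}
\]
where we used $\Lambda_k\le bn\lambda_k$ and $\rho_k>a$. Averaging over the signs gives $\E_{\theta^*}B\ge\sum_i\lambda_i|\theta^*_i|^2R[i,i]^2$. Each summand is thus at least a constant times the $i$-th summand of $\overline B_k$, except with probability $\delta+ce^{-n/c}$. By Markov's inequality, the indices where this fails carry more than half of $\overline B_k$ with probability at most $2\delta+2ce^{-n/c}$. This proves the claim.

\begin{thebibliography}{99}

\bibitem[Bartlett et~al.(2020)]{BLLT}
P.~L. Bartlett, P.~M. Long, G.~Lugosi, and A.~Tsigler.
Benign overfitting in linear regression.
\emph{Proceedings of the National Academy of Sciences}, 117(48):30063--30070, 2020.

\bibitem[Bartlett et~al.(2021)]{BMR}
P.~L. Bartlett, A.~Montanari, and A.~Rakhlin.
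Deep learning: a statistical viewpoint.
\emph{Acta Numerica}, 30:87--201, 2021.

\bibitem[Barzilai and Shamir(2024)]{BS24}
D.~Barzilai and O.~Shamir.
Generalization in kernel regression under realistic assumptions.
In \emph{ICML}, 2024. arXiv:2312.15995.

\bibitem[Barzilai and Shamir(2026)]{BS26}
D.~Barzilai and O.~Shamir.
Benign overfitting for general norms and distributions.
arXiv:2609.33675, 2026.

\bibitem[Cheng and Montanari(2022)]{CM}
C.~Cheng and A.~Montanari.
Dimension free ridge regression.
arXiv:2210.08571, 2022.

\bibitem[Cheng et~al.(2024)]{CLKB}
T.~S. Cheng, A.~Lucchi, A.~Kratsios, and D.~Belius.
A comprehensive analysis on the learning curve in kernel ridge regression.
arXiv:2410.17796, 2024.

\bibitem[Craven and Wahba(1979)]{CW}
P.~Craven and G.~Wahba.
Smoothing noisy data with spline functions.
\emph{Numerische Mathematik}, 31:377--403, 1979.

\bibitem[Gavrilopoulos et~al.(2024)]{GLS}
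G.~Gavrilopoulos, G.~Lecu\'e, and Z.~Shang.
A geometrical analysis of kernel ridge regression and its applications.
arXiv:2404.07709, 2024.

\bibitem[Hsu et~al.(2012)]{HKZ}
D.~Hsu, S.~M. Kakade, and T.~Zhang.
A tail inequality for quadratic forms of subgaussian random vectors.
\emph{Electronic Communications in Probability}, 17(52):1--6, 2012.

\bibitem[Kim et~al.(2026)]{Kim}
J.~Kim, H.~Fu, P.~Bartlett, J.~D. Lee, and J.~Wu.
Principal component regression dominates all monotone spectral filters for linear regression.
arXiv:2609.39440, 2026.

\bibitem[Lecu\'e and Shang(2022)]{LS}
G.~Lecu\'e and Z.~Shang.
A geometrical viewpoint on the benign overfitting property of the minimum $\ell_2$-norm interpolant estimator and its universality.
arXiv:2203.05873, 2022.

\bibitem[McRae et~al.(2022)]{McRae}
A.~D. McRae, S.~Karnik, M.~A. Davenport, and V.~Muthukumar.
Harmless interpolation in regression and classification with structured features.
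In \emph{AISTATS}, 2022. arXiv:2111.05198.

\bibitem[Tsigler and Bartlett(2023)]{TB}
A.~Tsigler and P.~L. Bartlett.
Benign overfitting in ridge regression.
\emph{Journal of Machine Learning Research}, 24(123):1--76, 2023. arXiv:2009.14286.

\bibitem[Vershynin(2018)]{Ver}
R.~Vershynin.
\emph{High-Dimensional Probability}.
Cambridge University Press, 2018.

\bibitem[Wu et~al.(2025)]{Wu}
J.~Wu, P.~L. Bartlett, S.~M. Kakade, J.~D. Lee, and B.~Yu.
Risk comparisons in linear regression: implicit regularization dominates explicit regularization.
arXiv:2509.17251, 2025.

\end{thebibliography}

\end{document}
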